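\documentclass[preprint,aps,pre,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraic and logarithmic lifetimes of non-magnetic states of rotators with long and short range couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifetime of non-magnetic states of the Hamiltonian Mean Field model with a fixed nearest-neighbor coupling $K$ is studied rigorously. For every $K\neq0$, open sets of initial conditions are shown to remain non-magnetic for a time at least of order $N^{1/2}$, where $N$ is the number of rotators. They exist at subcritical energies along the whole critical line. Unstable thermal states have instead the lifetime $(\log N)/2\lambda$, with Gumbel fluctuations. The rate $\lambda$ is obtained from a kinetic equation, which also has stable non-equilibrium solutions. For a randomly ordered water bag the lifetime is proved to diverge, at least logarithmically, for every $K$.
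\end{abstract}
\maketitle

\section{Introduction}

Systems with long-range forces can stay away from equilibrium for times that grow with their size. The standard example is the Hamiltonian Mean Field (HMF) model \cite{AR}. Its equilibrium is magnetized below the energy density $3/4$. The non-magnetic ``water bag'', with uniform angles and momenta, is nevertheless Vlasov stable above $7/12$, and simulations give it a lifetime of order $N^{1.7}$ \cite{Yam}. Near stable homogeneous states, Caglioti and Rousset proved a lower bound of order $N^{1/8}$ \cite{CR}. For unstable states a time $\log N$ was derived from linear theory in Ref.~\cite{JBM}, and proved for suitably perturbed configurations in Ref.~\cite{HN}. These arguments rest on the Vlasov equation.

Campa, Giansanti, Mukamel and Ruffo \cite{CGMR} added a nearest-neighbor coupling $K$, for which that equation no longer holds. Their simulations gave lifetimes growing with $N$, fitted by the exponents $0.65$, $0.56$ and $0.45$ at $K=0.0025$, $0.05$ and $0.1$. They saw no quasi-stationary state at larger $K$. They left open both the law of divergence and the existence of a kinetic equation with stable non-equilibrium states. A logarithmic lifetime was found in a related Ising model with stochastic dynamics \cite{MRS}. We know of no theorem on these lifetimes for the Hamiltonian dynamics at fixed $K\ne0$.

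Here we prove the following statements, with no smallness condition on $K$ and no ergodic hypothesis.
\begin{enumerate}
\item For the initial conditions of Ref.~\cite{CGMR}, the lifetime is at least of order $\log N$ (Theorem~\ref{t:wb}).
\item For every $K\neq0$ there are non-magnetic states with lifetime at least $cN^{1/2}$ (Theorem~\ref{t:alg}). For $K>0$ they exist throughout an energy interval of length $1/6$ below the transition. A random sample of any Vlasov stable water bag lives for a power of $N$ if it is suitably ordered along the chain.
\item There is a kinetic equation with an explicit stability criterion. Its stable sheared thermal states live for at least $c(\log N)^2/\log\log N$ (Theorem~\ref{t:shear}).
\item Unstable thermal states have a logarithmic lifetime, whose constant and fluctuations we determine (Theorem~\ref{t:log}).
\end{enumerate}
The power laws are lower bounds for states that are ordered along the chain. We do not determine the exact law for the randomly ordered water bag.

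Section~\ref{s:model} defines the model and the initial states. Section~\ref{s:eq} treats the equilibrium correlations and the response of the short-range chain, and Section~\ref{s:kin} the kinetic equation. Sections~\ref{s:qss} and~\ref{s:unst} concern quasi-stationary and unstable states, and Section~\ref{s:disc} discusses what remains open.

\section{The model}\label{s:model}

On a ring of $N$ sites let
\begin{equation}
H=H_0+\frac N2(1-|m|^2),\qquad H_0=\sum_j\Big[\frac{p_j^2}2-K\cos(\theta_{j+1}-\theta_j)\Big],
\end{equation}
where $z_j=e^{i\theta_j}$ and $m=\av z$. We write $\av f=N^{-1}\sum_jf_j$, $\|f\|^2=\av{|f|^2}$, $\nabla f_j=f_{j+1}-f_j$ and $\Delta f_j=\nabla f_j-\nabla f_{j-1}$. The energy density is $\epsilon=H/N$. The lifetime $\tau_\eta$ is the first time at which $|m|\ge\eta$, for a fixed $\eta>0$.

The equations of motion are those of the \emph{driven chain}
\begin{equation}\label{e:drv}
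\ddot\theta_j=F_j+\im\big(h(t)\bar z_j\big),\qquad F_j=K(\sin\nabla\theta_j-\sin\nabla\theta_{j-1}),
\end{equation}
with $h=m$. For a prescribed field with $|h|\le1$ we denote the magnetization by $m^h$, so that $m^0$ refers to the flow of $H_0$. We put
\[
|h|_t=\sup_{s\le t}|h(s)|,\qquad \ell=\log N,\qquad \Gamma=\sqrt{1+4|K|},\qquad v=3\Gamma .
\]
Constants $c,C$, and those implied by $\lesssim$, are independent of $N$ and of time. ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

A momentum density $\rho$ is \emph{admissible} if it is even, supported on $[-p_0,p_0]$, positive and $C^1$ there, and nonincreasing on $[0,p_0]$. The water bag is the constant one. The \emph{profile} of $\rho$ is the even $1$-periodic function $u$ that rises from $-p_0$ to $p_0$ on $[0,1/2]$ with $u'=2/\rho(u)$. Its values are distributed according to $\rho$. The numbers $u_j=u(j/N)$ satisfy
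\begin{equation}\label{e:u}
\max_j|\nabla u_j|+\sum_j|\Delta u_j|\lesssim1/N .
\end{equation}

We use three classes of initial conditions.
\begin{itemize}
\item In the \emph{random water bag} of Ref.~\cite{CGMR}, all angles and momenta are independent and uniform.
\item A \emph{thermal state} is drawn from $e^{-\beta H_0}$, with $\beta=1/T$. In a \emph{sheared} thermal state, $u_j$ is then added to $p_j$. The unsheared case is included as $\rho=\delta_0$.
\item A \emph{helical state} is a configuration near $\theta_j=qj$, $p_j=u_j$.
\end{itemize}

In the thermal state of the infinite chain the bond angles are independent. Thus $(\theta_j,p_j)$ is a uniformly ergodic Markov chain, and $\E z_j\bar z_0=r^{|j|}$ with $r=I_1(\beta K)/I_0(\beta K)$. By the transfer operator, the ring measure mixes exponentially, uniformly in $N$. Its marginal on $n$ consecutive sites is within $Ce^{-c(N-n)}$ in total variation of that of the infinite chain.

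Expanding the free energy of Ref.~\cite{CGMR} to second order shows that $m=0$ is thermodynamically unstable when
\begin{equation}\label{e:crit}
2T<\frac{1+r}{1-r}.
\end{equation}
Equality gives the critical line, on which $\epsilon_c=1/2+T/2-Kr$.

We shall need a propagation bound of a standard type \cite{MPPT}.

\begin{lemma}\label{l:loc}
(a) Solutions of \eqref{e:drv} with the same data and with fields $h,h'$ satisfy $|\theta_j-\theta_j'|(t)\le e^{vt}|h-h'|_t$.

(b) Suppose two motions have the same data, and obey \eqref{e:drv} with the same field, at all sites at distance less than $d$ from $k$. Then $|z_k-z_k'|(t)\le2e^{vt-d}$.
\end{lemma}

\begin{proof}
The forces at site $j$ differ by at most $\Gamma^2\max_{|i-j|\le1}|z_i-z_i'|+|h-h'|$. Gronwall's inequality gives (a). For (b), start from $|z_i-z_i'|\le2$ and iterate $d$ times. This gives the bound $2(\Gamma t)^{2d}/(2d)!\le2e^{e\Gamma t-2d}$.
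\end{proof}

In particular, the motion of the infinite chain is well defined as a limit of finite ones.

\section{Equilibrium correlations and response}\label{s:eq}

\begin{lemma}\label{l:corr}
In the unsheared thermal state, $\Phi_N(t)=N\E[m^0(t)\overline{m^0(0)}]$ converges to $\Phi(t)=\int e^{i\omega t}S(d\omega)$. The measure $S$ is even, has mass $(1+r)/(1-r)$, and satisfies
\begin{equation}\label{e:mom}
\int\omega^2\,dS=T,\qquad \int\omega^4\,dS\le3T^2+2TK\,\E\big[\cos\nabla\theta_0\,(1-\cos\nabla\theta_0)\big].
\end{equation}
Moreover $|\Phi(t)|\le Ce^{-c|t|}$, so that $S(\{0\})=0$.
\end{lemma}

\begin{proof}
We have $\Phi_N(t)=\sum_j\E[z_0(t)\bar z_j(0)]$. Let $z^{(d)}_0(t)$ be computed in the segment $[-d,d]$ with free ends. Taking $d=\lfloor|j|/2\rfloor$, Lemma~\ref{l:loc} and mixing bound the $j$th term by $Ce^{vt-|j|/2}+Ce^{-c|j|}$. This proves convergence. By stationarity $\Phi_N$ is positive definite, and the symmetry $(\theta,p)\to(-\theta,-p)$ makes it real.

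The second spectral moment of $\Phi_N$ is $N\E|\dot m^0|^2=T$. For the fourth, write
\[
\ddot z_j=iT(\partial_{\theta_j}+\beta F_j)z_j-(p_j^2-T)z_j .
\]
Summed over $j$, the two terms are orthogonal, and the second has mean square $2NT^2$. Two integrations by parts show that the first has mean square $T^2(N+\beta K\sum_j\E\cos\nabla\theta_j|\nabla z_j|^2)$. The fourth moments are therefore bounded, and \eqref{e:mom} follows in the limit.

To prove the decay, condition on all initial angles. By Galilean invariance, $z_0^{(d)}(t)$ is $e^{i\bar pt}$ times a function of the angles and of the $p_j-\bar p$, where $\bar p$ is the mean momentum of the segment. This mean is independent of the other variables, and Gaussian with variance $T/(2d+1)$. Hence
\[
|\E[z_0(t)\bar z_j(0)]|\le2e^{vt-d}+e^{-Tt^2/(4d+2)} .
\]
Use this with $d=\lceil2vt\rceil$ for $|j|\le4vt$, and the previous bound for larger $|j|$.
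\end{proof}

Let $\E_p$ denote the thermal average with all momenta shifted by $p$. The mean magnetization of the infinite driven chain, averaged over the shear, is
\begin{equation}
\mathcal M[h](t)=\int\rho(dp)\,\E_p\,z_0^h(t).
\end{equation}
For a positive random frequency $\omega$, define
\begin{equation}\label{e:chi}
\chi(t)=\E\Big[\frac{\sin\omega t}{2\omega}\Big]\int e^{ipt}\rho(dp),\qquad D(\zeta)=1-\int_0^\infty e^{-\zeta t}\chi(t)\,dt\quad(\re\zeta>0).
\end{equation}
For thermal states, $\omega$ is given the law $2\beta\omega^2S(d\omega)$ on $(0,\infty)$. We write $*$ for convolution on $[0,t]$.

\begin{lemma}\label{l:resp}
With $C$ independent of $\alpha\in(0,1/2]$ and of $h$,
\[
|\mathcal M[h]-\chi*h|(t)\le C|h|_t^\alpha\int_0^t(1+t-s)e^{\alpha v(t-s)}|h(s)|\,ds .
\]
\end{lemma}

\begin{proof}
Work on a ring. Let $A_s^h$ be $z_0(t)$, regarded as a function of the data at time $s$. It solves the backward Liouville equation. The shifted Gibbs measure is invariant under the flow of $H_0$, and $\E_pA_t^h=0$. An integration by parts in $p_j$ therefore gives the exact response formula (cf.\ Ref.~\cite{YK})
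\[
\E_pz_0^h(t)=\beta\int_0^t\sum_j\E_p\big[(p_j-p)\im(h(s)\bar z_j)\,A^h_s\big]\,ds .
\]
If $A_s^h$ is replaced by $A_s^0$, rotation and Galilean invariance turn this into the convolution of $h$ with $-\frac\beta2\Phi_N'(t)e^{ipt}$.

Since $p_j-p$ is centered and independent of the other variables, the error in the $j$th term is at most $C|h(s)|$ times the oscillation of $A^h_s-A^0_s$ in $p_j$. By Lemma~\ref{l:loc} this oscillation is at most
\[
4\min\{1,\;e^{v(t-s)}|h|_t,\;e^{v(t-s)-|j|}\}\le4\big(e^{v(t-s)}|h|_t\big)^\alpha\min\{1,e^{v(t-s)-|j|}\}^{1/2}.
\]
The last factor sums over $j$ to $O(1+t-s)$. Now let $N\to\infty$ and integrate over $p$.
\end{proof}

The freedom to take $\alpha$ small is what will let us work beyond the time at which nearby trajectories of the chain separate. The next lemma is a criterion of Penrose type \cite{Pen}. We set $D(0)=\lim_{\zeta\downarrow0}D(\zeta)\ge-\infty$.

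\begin{lemma}\label{l:D}
There is a random variable $\Omega>0$ such that $D(\zeta)=1-\frac12\E(\zeta^2+\Omega^2)^{-1}$. Consequently $|1-D(\zeta)|\le(2|\zeta|\re\zeta)^{-1}$. If $D(0)<0$, then $D$ has exactly one zero $\lambda$ in $\re\zeta>0$; it is simple and lies in $(0,1)$. If $D(0)>0$, then $|D(\zeta)|\ge D(0)\re\zeta/|\zeta|$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[-1,1]$ and let $p$ have law $\rho$, with $U,p,\omega$ independent. Then $\chi(t)=\frac t2\E e^{it(\omega U+p)}$. A convolution of even unimodal laws is even and unimodal (Wintner), and any such law is that of $\Omega U$ with $\Omega$ independent of $U$ (Khinchin); see Ref.~\cite{DJ}. Thus $\chi=\E[\sin(\Omega t)/2\Omega]$, which gives the formula. The first bound follows from $|\zeta+\Omega^2/\zeta|\ge\re\zeta$.

The imaginary part of $D$ vanishes only for real $\zeta$. There $D'>0$ and $D(1)>0$, which settles the case $D(0)<0$. If $D(0)>0$, take the real part of
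\begin{equation}\label{e:herg}
\frac{D(\zeta)}\zeta=\frac{D(0)}\zeta+\frac14\,\E\,\Omega^{-2}\Big[\frac1{\zeta+i\Omega}+\frac1{\zeta-i\Omega}\Big].
\end{equation}
Every term on the right has positive real part.
\end{proof}

For the unsheared thermal state, $S(\{0\})=0$ gives
\begin{equation}\label{e:D0}
D(0)=1-\frac\beta2\,\frac{1+r}{1-r}.
\end{equation}
The dynamical threshold therefore coincides with the thermodynamic one, \eqref{e:crit}.

For a fixed frequency $\omega=b$, the variable $\Omega$ has density $xg(x)$ on $x>0$, where
\begin{equation}\label{e:g}
g(x)=[\rho(x-b)-\rho(x+b)]/b .
\end{equation}
When $\rho$ is the water bag, it follows that for any law of $\omega$
\begin{equation}\label{e:Dwb}
D(0)=1-\E\Big[\frac1{4p_0\omega}\log\frac{p_0+\omega}{|p_0-\omega|}\Big].
\end{equation}

\section{Kinetic equation}\label{s:kin}

The Vlasov equation is replaced by the infinite chain \eqref{e:drv} driven by its own mean magnetization:
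\begin{equation}\label{e:kin}
m=\mathcal M[m].
\end{equation}
Every sheared thermal state is a stationary solution with $m=0$, and $D$ is its dispersion function. We now show that the finite system obeys \eqref{e:kin} up to a small noise.

\begin{lemma}\label{l:kin}
For the random water bag and for thermal states, sheared or not, w.h.p.\ $|m^0(t)|\le\ell^8N^{-1/2}$ for all $t\le\ell^2$. For thermal states, w.h.p.\ we also have, for all $t\le\ell^2$,
\[
|m-\mathcal M[m]-m^0|(t)\le\ell^8N^{-1/2}\min\{1,e^{vt}|m|_t\}+\ell^8/N .
\]
\end{lemma}

\begin{proof}
We use McDiarmid's inequality for uniformly ergodic Markov chains \cite{Pau}. If changing the data at one site changes $X$ by at most $a$, then
\[
\mathbb P(|X-\E X|>sa\sqrt N)\le Ce^{-cs^2}.
\]
The inequality also holds on the ring, whose measure has a density at most $e^{2\beta|K|}$ relative to the open chain.

Fix a deterministic $h$ and a time $t\le\ell^2$. By Lemma~\ref{l:loc}, we may take $a=C\ell^2/N$ for the centered variable $X=m^0(t)$. For $X=m^h(t)-m^0(t)$ we may take
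\[
a=C\ell^2N^{-1}\big(\min\{1,e^{vt}|h|_t\}+1/N\big).
\]
We choose $s=\ell^5$, so that each bound fails with probability at most $Ce^{-c\ell^{10}}$.

To reach the random field $m$, we approximate it from a finite family. W.h.p.\ $\max_j|p_j(0)|\le\ell$. Since the forces are bounded, all momenta are then $O(\ell^2)$ up to time $\ell^2$. The equations of motion are analytic, with bounded forces on $\max_j|\im\theta_j|\le1$. So $m$ extends analytically, with $|m|\le e$, to a disc of radius $c\ell^{-2}$ about each such time.

Cut $[0,\ell^2]$ into $O(\ell^4)$ intervals whose length is half this radius. On each, keep $O(\ell^2)$ Taylor coefficients in the rescaled time, rounded to $O(\ell^2)$ digits, and project the values onto the unit disc. This gives a deterministic family of $e^{O(\ell^8)}$ fields, one of which is uniformly within $e^{-v\ell^2}/N$ of $m$.

By a union bound, w.h.p.\ the concentration estimates hold for all these fields and all times in $N^{-1}\mathbb Z\cap[0,\ell^2]$. By Lemma~\ref{l:loc}(a) and the momentum bound, passing to the field $m$ and to all times costs $O(\ell^2/N)$.

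It remains to compare $\E m^h$ with $\mathcal M[h]$. Up to an error $1/N$, $z_k^h(t)$ depends only on $O(\ell^2)$ sites. For any $x\in[k/N,(k+1)/N]$, their law is within $O(\ell^4/N)$ in total variation of the infinite thermal state shifted by $u(x)$. Integrating over $x$ and summing over $k$ gives $\E m^h=\mathcal M[h]+O(\ell^4/N)$.
\end{proof}

For thermal states, Lemmas~\ref{l:resp} and~\ref{l:kin} give $m=m^0+\chi*m+n$. W.h.p., for all $t\le\ell^2$ and $0<\alpha\le1/2$, the remainder obeys
\begin{equation}\label{e:n}
|n(t)|\le\frac{\ell^8}N+|m|_t^\alpha\Big[\frac{\ell^8e^{\alpha vt}}{\sqrt N}+C\int_0^t(1+t-s)e^{\alpha v(t-s)}|m(s)|\,ds\Big].
\end{equation}
Let $R$ be the function with Laplace transform $1/D-1$. Then
\begin{equation}\label{e:res}
m=(m^0+n)+R*(m^0+n).
\end{equation}
To estimate $R$, note that $|\chi|\le t/2$ and that $R-\chi$ has transform $(1-D)^2/D$. By Lemma~\ref{l:D}, this transform is $O(|\zeta|^{-2})$ at infinity on vertical lines.

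\section{Quasi-stationary states}\label{s:qss}

\subsection{The random water bag}

\begin{theorem}\label{t:wb}
For every $K$, $p_0$ and $\eta$, the random water bag satisfies w.h.p.
\[
\tau_\eta\ge\frac{\log N}{2\sqrt{1+4|K|}}-C\log\log N .
\]
\end{theorem}

\begin{proof}
Let $d(t)$ be the largest difference between the true angles and those evolved by $H_0$. Then $|m|\le|m^0|+d$, and
\[
d(t)\le\int_0^t(t-s)(4|K|d+|m|)\,ds\le\int_0^t(t-s)(\Gamma^2d+|m^0|)\,ds .
\]
Hence $|m(t)|\le e^{\Gamma t}|m^0|_t$. Apply Lemma~\ref{l:kin}.
\end{proof}

\subsection{Algebraic lifetimes}

A helix of pitch $q$ has stiffness $\kappa=K\cos q$. A uniform field excites in it the spin waves of wave number $\pm q$, whose frequency is $b=\sqrt{2\kappa(1-\cos q)}$. In this subsection $\chi$ and $D$ are given by \eqref{e:chi} with $\omega=b$.

\begin{theorem}\label{t:alg}
Let $\rho$ be admissible. Let $Q$ be a compact set of pitches on which $\kappa>0$, $\sin q\ne0$, $b<p_0$ and $D(0)>0$. There are $\mu,C>0$ with the following property. Given $L\ge1$, put $\Lambda=1$ if $\rho$ is strictly decreasing on $[0,p_0]$, and $\Lambda=L$ otherwise. Suppose that $q\in Q\cap\frac{2\pi}N\mathbb Z$, that $\Lambda L^2\le\mu N$, and that
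\[
\max_j\big(|\theta_j(0)-qj|+|p_j(0)-u_j|\big)\le\delta:=\mu(\Lambda L)^{-2}.
\]
Then $|m(t)|\le CL^{-2}$ and $\|p(t)-u\|\le C/L$ for $0\le t\le L$.
\end{theorem}

Thus $\tau_\eta\ge cN^{1/2}$ for strictly decreasing $\rho$, under arbitrary perturbations of size $1/N$ at each site. For the water bag, $\tau_\eta\ge cN^{1/3}$ under perturbations of size $N^{-4/3}$.

\begin{proof}
Implied constants do not depend on $L$, on $q\in Q$, or on the small number $\mu$. We write $\varphi_j(t)=qj+u_jt$ and $\gamma=(e^{-iq}-1)^{-1}$, and use $|f|_{L^2}$ for the $L^2$ norm in time.

\emph{Step 1: the dispersion function.} We claim that $|D(\zeta)|\ge c/\Lambda$ for $\re\zeta\ge1/L$. Since $\Omega\le p_0+b$, we have $|D|\ge1/2$ for $|\zeta|\ge p_0+b+1$. Lemma~\ref{l:D} then gives $|D|\ge c\min\{1,\re\zeta\}$, which is the claim for $\Lambda=L$.

Now let $\rho$ be strictly decreasing. It suffices to consider $\zeta=\nu+iy$ with $\nu$ small. There are three ranges.
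\begin{itemize}
\item We have $D=1-\frac14\int_{\mathbb R}g(x)(x-i\zeta)^{-1}dx$, and $g$ is Lipschitz near $0$. This Cauchy integral is continuous up to $\zeta=0$, so $|D|\ge D(0)/2$ for $|\zeta|\le x_0$, with some $x_0>0$.
\item On $[x_0/4,p_0+b]$ we have $g\ge c$. So the real part of \eqref{e:herg} is bounded below for $x_0/2\le|y|\le p_0+b+\nu$.
\item For larger $|y|$ we have $\re(\zeta^2+\Omega^2)<0$, and hence $\re D\ge1$.
\end{itemize}
This proves the claim. Plancherel's theorem with the weight $e^{-t/L}$ now gives, on any interval $[0,t_1]$ with $t_1\le L$,
\begin{equation}\label{e:volt}
|f|_{L^2}\lesssim\Lambda\,|f-\chi*f|_{L^2}.
\end{equation}

\emph{Step 2: forced spin waves.} Since $|u'|$ is bounded above and below, every $G\in H^1(-p_0,p_0)$ satisfies
\begin{equation}\label{e:samp}
\|\nabla G(u)\|+\Big|\av{G(u)}-\int G\rho\Big|\lesssim\frac{\|G'\|_{L^2}}N,\qquad
\|G(u)\|\lesssim\|G\|_{L^2}+\frac{\|G'\|_{L^2}}N .
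\end{equation}
For $f\in L^2(0,L)$ let
\[
y_j(t)=e^{-iqj}\psi(t,u_j),\qquad\psi(t,p)=\int_0^t\frac{\sin b(t-s)}b\,f(s)e^{-ips}\,ds ,
\]
so that $\ddot y+b^2y=fe^{-i\varphi}$. By Plancherel's theorem, $\psi$ and $\partial_t\psi$ have $L^2(dp)$ norms $\lesssim|f|_{L^2}$, and a derivative in $p$ costs a factor $L$. Since $(\kappa\Delta+b^2)e^{-iqj}=0$, \eqref{e:samp} gives
\begin{equation}\label{e:y}
\|y\|+\|\dot y\|\lesssim|f|_{L^2},\qquad\|\kappa\Delta y+b^2y\|\lesssim(L/N)|f|_{L^2}.
\end{equation}

Next, $i\gamma\av{e^{i\varphi}\nabla\im y}=\frac\gamma2\av{e^{i\varphi}(\nabla y-\nabla\bar y)}$. Up to $O(L|f|_{L^2}/N)$, the first term is $\frac12\av{e^{iut}\psi(t,u)}$, and so equals $\chi*f$ with the same error. The second term carries the factor $e^{2iqj}$ with $e^{2iq}\ne1$, and summation by parts bounds it by this error too. Thus
\begin{equation}\label{e:main}
i\gamma\av{e^{i\varphi}\nabla\im y}=\chi*f+O(L|f|_{L^2}/N).
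\end{equation}

We also need a smoothing estimate in the sense of Kato \cite{Kato}. If $\ddot X=\kappa\Delta X+J$ on $[0,t_1]$, with $t_1\le L$, then
\begin{equation}\label{e:kato}
\sup_t\big(\|\dot X\|+\|\nabla X\|\big)+\big|\av{e^{i\varphi}\nabla X}\big|_{L^2}\lesssim\|\dot X(0)\|+\|\nabla X(0)\|+\int_0^{t_1}\|J\|\,dt .
\end{equation}
The bound on the first term is the energy inequality. For the second, put $B=\sqrt{-\kappa\Delta}$. By that inequality, \eqref{e:y} and $L^2\le N$, the solution with zero data and $J=fe^{-i\varphi}$ has energy norm $\lesssim|f|_{L^2}$. Equivalently,
\[
\Big\|\int_0^Le^{\mp iBs}e^{-i\varphi(s)}f(s)\,ds\Big\|\lesssim|f|_{L^2}.
\]
The adjoint estimate is $|\av{e^{i\varphi(t)}e^{\pm iBt}G}|_{L^2}\lesssim\|G\|$ for every lattice function $G$. The Fourier multiplier $\nabla B^{-1}$, set to zero on constants, is bounded. Duhamel's formula and Minkowski's inequality therefore give \eqref{e:kato}.

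\emph{Step 3: the nonlinear equations.} Let $w=B^{-1}\sin(Bt)\,u$, which solves $\ddot w=\kappa\Delta w$ with $w(0)=0$ and $\dot w(0)=u$. For $t\le L$, Parseval's identity shows that the kernel $s_j$ of $B^{-1}\sin Bt$ has $\sum s_j^2\lesssim L$. Its power series shows that it is exponentially small beyond distance $CL$, so $\sum|s_j|\lesssim L$ as well. By \eqref{e:u},
\begin{equation}\label{e:w}
\max|\nabla w|\lesssim\frac LN,\quad\av{|\Delta w|}\lesssim\frac L{N^2},\quad\|\Delta w\|\lesssim\frac{L^{1/2}}{N^{3/2}},\quad\|w-tu\|\lesssim\frac{L^{5/2}}{N^{3/2}}.
\end{equation}

Write $\theta_j=qj+w_j+\xi_j$. On an interval $[0,t_1]$ with $t_1\le L$, define
\[
E=\sup_t\big(\|\dot\xi\|+\|\nabla\xi\|\big),\qquad P=\sup_{t,j}|\nabla\xi_j|,\qquad M=|m|_{L^2}.
\]
Both $\|\xi\|$ and $\|\theta-\varphi\|$ are $\lesssim Y:=L^{5/2}N^{-3/2}+\delta+LE$. Expanding the sine in \eqref{e:drv} about $q+\nabla w_j$, we obtain
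\begin{gather}
\ddot\xi=\kappa\Delta\xi+\im(m\bar z)+V,\label{e:xi}\\
|V_j|\lesssim(L/N+P)\big(|\nabla\xi_j|+|\nabla\xi_{j-1}|\big)+(L/N)|\Delta w_j| .\nonumber
\end{gather}
Hence $\ddot\xi=\kappa\Delta\xi+\im(me^{-i\varphi})+r_1$, where
\begin{equation}\label{e:r1}
\int\|r_1\|\,dt\lesssim(L^2/N+LP)E+(L/N)^{5/2}+\sqrt L\,YM .
\end{equation}

To express $m$ through $\nabla\xi$, put $a_j=q+\nabla w_j$ and $c_j=(1-e^{ia_j})^{-1}$. Then
\[
z_j=c_j(z_j-z_{j+1})+c_je^{ia_j}z_j(e^{i\nabla\xi_j}-1).
\]
Average over $j$, sum the first term by parts and use \eqref{e:w}. This gives $m=i\gamma\av{e^{i\varphi}\nabla\xi}+r_2$, with
\begin{equation}\label{e:r2}
|m|\lesssim L/N^2+E,\qquad|r_2|\lesssim L/N^2+(L/N+Y)E .
\end{equation}

\emph{Step 4: closing the estimates.} Assume that
\begin{equation}\label{e:boot}
\Lambda L(P+LE)\le\sqrt\mu ,
\end{equation}
as is true for $t_1=0$. Then $L^2/N$, $LP$ and $\sqrt L\,Y$ are all $\lesssim\sqrt\mu/\Lambda$. The hypothesis $\Lambda L^2\le\mu N$ also gives $(L/N)^{5/2}+L^{3/2}/N^2\lesssim\delta$. So \eqref{e:r1} and \eqref{e:r2} yield
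\[
\int\|r_1\|\,dt+|r_2|_{L^2}+(L^2/N)M\lesssim Z:=\delta+\frac{\sqrt\mu}\Lambda(E+M).
\]

Take $f=m$ in Step 2. The difference $X=\xi-\im y$ solves the wave equation with source $J=r_1+\im(\kappa\Delta y+b^2y)$. By \eqref{e:y}--\eqref{e:kato},
\[
E\lesssim M+Z,\qquad|m-\chi*m|_{L^2}\lesssim Z .
\]
With \eqref{e:volt} this gives $E+M\lesssim\Lambda\delta+\sqrt\mu\,(E+M)$. For small $\mu$ we conclude that $E+M\lesssim\Lambda\delta$.

To bound $P$, fix a site $k$ and use the local energy
\[
W^2=\sum_je^{-|j-k|/L}\big(\dot\xi_j^2+\kappa(\nabla\xi_j)^2\big),
\]
with distance measured on the ring. The weights sum to $O(L)$, and neighboring weights have ratio $1+O(1/L)$. Hence \eqref{e:xi} gives
\[
\dot W\lesssim(1/L+L/N+P)W+\sqrt L\,|m|+L^{3/2}/N^2 .
\]
Since $W(0)\lesssim\sqrt L\,\delta$, Gronwall's inequality gives $W\lesssim\sqrt L\,\delta+LM+L^{5/2}/N^2\lesssim L\Lambda\delta$. This holds for every $k$, so $P\lesssim L\Lambda\delta$.

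The left side of \eqref{e:boot} is therefore $\lesssim\Lambda^2L^2\delta=\mu$, which improves \eqref{e:boot} when $\mu$ is small. By continuity, all the estimates hold with $t_1=L$. Finally, \eqref{e:r2} gives $|m|\lesssim\Lambda\delta\le L^{-2}$, and \eqref{e:w} gives $\|p-u\|\lesssim(L/N)^{3/2}+E\lesssim1/L$.
\end{proof}

These states exist where the equilibrium is magnetized. Put
\[
\epsilon_*(K)=\tfrac7{12}-K\quad(K>0),\qquad\epsilon_*(K)=\tfrac7{12}-\tfrac13|K|\quad(K<0).
\]

\begin{corollary}\label{c:energy}
For every $K\ne0$ and $\epsilon>\epsilon_*(K)$, there are open sets of initial conditions with energy density $\epsilon+o(1)$ on which $|m(t)|\le C/N$ for $t\le cN^{1/2}$.
\end{corollary}

\begin{proof}
Since $\operatorname{artanh}x\le x/(1-x^2)$, formula \eqref{e:Dwb} shows that the water bag has $D(0)>0$ when
\begin{equation}\label{e:suff}
p_0^2>\tfrac12+b^2 .
\end{equation}
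The helical state then has energy density $1/2+p_0^2/6-\kappa+o(1)$. For $K>0$ take $q$ near $0$, so that $(\kappa,b^2)$ is near $(K,0)$. For $K<0$ take $q$ near $\pi$, so that it is near $(|K|,4|K|)$. In both cases every $\epsilon>\epsilon_*$ is compatible with \eqref{e:suff}.

By \eqref{e:g}, the condition $D(0)>0$ survives a small $C^1$ change that makes $\rho$ strictly decreasing, followed by a small dilation that restores the energy. Apply Theorem~\ref{t:alg} with $L=\sqrt{\mu N}$.
\end{proof}

For $K>0$ the critical temperature exceeds $1/2$, so $\epsilon_c>3/4-K=\epsilon_*+1/6$. The energies $\epsilon_c-0.06$ used in Ref.~\cite{CGMR} are thus covered for every $K>0$. For $K<0$, on the critical line,
\[
\epsilon_c-\epsilon_*=\frac T2-\frac1{12}+|K|\Big(\frac13-\frac{1-2T}{1+2T}\Big).
\]
This is positive for $T\ge0.23$ and $|K|\le1/4$, a range that includes both tricritical points reported there.

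Independent random samples can also be used, provided we may choose their order.

\begin{corollary}\label{c:sample}
Let $K\ne0$ and $p_0^2>1/2$, and draw $N$ independent points $(\theta,p)$ from the water bag. W.h.p.\ they can be assigned to the sites so that $\tau_\eta\ge cN^{1/8}\ell^{-3/16}$. If the momenta are drawn from a strictly decreasing $\rho$ that satisfies the hypotheses of Theorem~\ref{t:alg} for some $q$, the bound becomes $cN^{1/4}\ell^{-3/8}$.
\end{corollary}

\begin{proof}
For the water bag, \eqref{e:suff} holds for $q$ close to $\pi/2$ on the side where $\kappa>0$. The conditions on $q$ are open, so in both cases we may start from a badly approximable $q/2\pi$. It has a convergent $k/n$ with $c\sqrt N\le n\le\sqrt N$. After rounding $q$ to $\frac{2\pi}N\mathbb Z$, we have $|q/2\pi-k/n|\le2/n^2$.

Any $n$ consecutive angles $qj$ are then within $C/n$ of the vertices of a regular $n$-gon, while their $u_j$ vary by $O(n/N)$. Average over the $N$ windows of length $n$. This shows that the empirical measure of the points $(qj,u_j)$ can be transported to $\rho(p)\,d\theta\,dp/2\pi$ with no displacement larger than $CN^{-1/2}$.

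For $N$ independent uniform points in a square, w.h.p.\ such a transport to the uniform measure exists with displacements at most $C\ell^{3/4}N^{-1/2}$ \cite{LS,GS}. The same holds for our sample, because the quantile function of $\rho$ is Lipschitz. Compose the two transports. By Birkhoff's theorem, the support of the resulting coupling contains a permutation. Now apply Theorem~\ref{t:alg} with $\delta=C\ell^{3/4}N^{-1/2}$.
\end{proof}

\subsection{Sheared thermal states}

Shear also stabilizes states of fixed positive temperature.

\begin{theorem}\label{t:shear}
If a sheared thermal state has $D(0)>0$, then w.h.p.\ $|m(t)|\le N^{-1/4}$ for $t\le c\,\ell^2/\log\ell$. For every $K>0$, such states exist with energy density in any prescribed open subinterval of $(\epsilon_*,\epsilon_c)$.
\end{theorem}

\begin{proof}
Take $\alpha=36(\log\ell)/\ell$ and $\nu=\alpha v$. The two bounds of Lemma~\ref{l:D} give $|D|\ge c\nu^2$ for $\re\zeta\ge\nu$. Inverting the transform on the line $\re\zeta=\nu$ gives $|R(t)|\lesssim\nu^{-5}e^{\nu t}$.

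As long as $|m|\le N^{-1/4}$, we have $|m|_t^\alpha\le\ell^{-9}$. By \eqref{e:n} and \eqref{e:res}, the quantity $X=\sup_{s\le t}e^{-2\nu s}|m(s)|$ then obeys
\[
X\lesssim\nu^{-6}\big(\ell^8N^{-1/2}+\ell^{-9}\nu^{-2}X\big).
\]
Since $\nu^{-1}\le\ell$, we get $X\lesssim\ell^{14}N^{-1/2}$. Thus $|m|$ cannot reach $N^{-1/4}$ before $t=\ell/(10\nu)$.

For existence, take $\rho$ to be a water bag. As $T\to0$, its energy density tends to $1/2-K+p_0^2/6$, and \eqref{e:mom} gives $\E\omega^2\le3T+2K(1-r)\to0$. Choose $2^{-1/2}<a_1<a_2$ so that $p_0\in[a_1,a_2]$ gives limiting energies inside the prescribed interval. The average over $p_0\in[a_1,a_2]$ of the bracket in \eqref{e:Dwb} is a bounded continuous function of $\omega$. At $\omega=0$ it equals $1/(2a_1a_2)<1$. Hence, for small $T$, some $p_0\in[a_1,a_2]$ has $D(0)>0$.
\end{proof}

\section{Unstable states}\label{s:unst}

Consider now the unsheared thermal state in the region \eqref{e:crit}. By \eqref{e:D0} and Lemma~\ref{l:D}, there is a unique $\lambda>0$ such that
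\begin{equation}
\frac\beta2\int\frac{\omega^2\,S(d\omega)}{\lambda^2+\omega^2}=1 .
\end{equation}
Put $\alpha=\lambda/(4v)$ and $\sigma^2=D'(\lambda)^{-2}\int(\lambda^2+\omega^2)^{-1}S(d\omega)$. We write $o_P(1)$ for a term that tends to zero in probability.

\begin{theorem}\label{t:log}
For every $K$ and $T$ satisfying \eqref{e:crit}, and every sufficiently small $\eta$,
\[
2\lambda\tau_\eta=\log N+\log(\eta^2/\sigma^2)+G_N+O(\eta^\alpha)+o_P(1),
\]
where $G_N$ does not depend on $\eta$, and $\mathbb P(G_N\le x)\to\exp(-e^{-x})$.
\end{theorem}

The mechanism is the amplification of a Gaussian seed, as in the exit of a diffusion from a saddle point \cite{Day}. The continuation argument below is of the kind used in Ref.~\cite{GuS}.

\begin{proof}
Moving the inversion contour to $\re\zeta=\lambda/2$ gives $R(t)=e^{\lambda t}/D'(\lambda)+O(e^{\lambda t/2})$. Define the seed
\[
A_N=\frac{\sqrt N}{D'(\lambda)}\int_0^\infty e^{-\lambda s}m^0(s)\,ds .
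\]
It is $N^{-1/2}$ times a sum of $N$ translates of a bounded centered function. By Lemma~\ref{l:loc}, this function is within $Ce^{-cd}$ of a centered function of $2d+1$ sites. By mixing, the replacement changes $A_N$ by $O(e^{-cd})$ in mean square, uniformly in $N$.

For fixed $d$, the central limit theorem for uniformly ergodic Markov chains applies; we discard $N^{1/4}$ consecutive terms to pass from the ring to the infinite chain. So $A_N$ converges in law to a complex Gaussian. The limit is rotation invariant and, by Lemma~\ref{l:corr}, has mean square $\sigma^2>0$. Hence $G_N=-\log(|A_N|^2/\sigma^2)$ has the stated limit, and both $|A_N|$ and $1/|A_N|$ are tight.

By stationarity, $N\E(|m^0|^2+|\dot m^0|^2)\le C$ at all times. Therefore $\sup_te^{-\lambda t/4}\sqrt N|m^0(t)|$ is tight. It follows that, for some tight $Z_N\ge1$,
\[
\big|m^0+R*m^0-N^{-1/2}A_Ne^{\lambda t}\big|\le y(t):=N^{-1/2}Z_Ne^{\lambda t/2}.
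\]

Put $x(t)=N^{-1/2}|A_N|e^{\lambda t}$, and suppose that $|m|\le2(x+y)$ on $[0,t]$, with $t\le\ell^2$. This holds at $t=0$. Since $\alpha v=\lambda/4$ and $\alpha<1/12$, the bound \eqref{e:n} gives
\[
|n(t)|\le Cx(t)^{1+\alpha}+o_P(1)\,N^{-1/2}e^{3\lambda t/4},
\]
uniformly in such $t$. Inserting this in \eqref{e:res}, we find
\[
\big||m|-x\big|\le y+Cx^{1+\alpha}+o_P(1)\,x .
\]

W.h.p.\ this improves the supposed bound as long as $Cx^\alpha\le1/2$. By continuity it therefore holds until $x$ reaches that fixed level, which w.h.p.\ happens before time $\ell^2$. On this interval $y=o_P(1)$, so $|m|=x+O(x^{1+\alpha})+o_P(1)$. For small $\eta$ we obtain $x(\tau_\eta)=\eta(1+O(\eta^\alpha))+o_P(1)$. Taking logarithms completes the proof.
\end{proof}

\section{Discussion}\label{s:disc}

Non-magnetic states whose lifetime is at least a power of $N$ survive a short-range coupling of any strength. There is, however, no single law of divergence. At the same coupling and the same subcritical energy, an unstable thermal state magnetizes after a time $(\log N)/2\lambda$, while the helical states of Corollary~\ref{c:energy} last at least $cN^{1/2}$. Both cases are decided by the sign of $D(0)$. The chain enters this criterion only through the frequencies at which it absorbs energy from a uniform field.

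Three questions remain open. First, we have no upper bounds to match Theorems~\ref{t:alg} and~\ref{t:shear}. Second, the neighborhoods in Theorem~\ref{t:alg} shrink as a power of $N$; at fixed positive temperature we obtain only the bound of Theorem~\ref{t:shear}.

Third, for the randomly ordered water bag we have proved that the lifetime diverges, but we neither confirm nor exclude the exponents fitted in Ref.~\cite{CGMR}. If the short-range chain thermalizes these data in a time independent of $N$, Theorem~\ref{t:log} suggests that the fitted powers eventually cross over to $\log N$. This last statement is a conjecture.

\end{document}
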